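\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{quest}{Question}

\theoremstyle{remark}
\newtheorem*{prob}{Problem}
\newtheorem*{ntt}{Notation}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*}

\begin{document}

\title{Thin bases of primes with optimal order of growth}
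\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $h\geq 3$, and let $A$ be a set of primes such that every large integer $n\equiv h \pmod 2$ is a sum of $h$ elements of $A$. Such a set has $\gg x^{1/h}$ elements up to $x$, and Wirsing showed in 1986 that $O((x\log x)^{1/h})$ elements are enough. We prove that $O(x^{1/h})$ elements are enough for every $h\geq 40$, which determines the optimal order of growth.

 The only fact about primes that we use is Vinogradov's theorem. More generally, let $B$ be a set of integers of density at least a fixed negative power of $\log x$, whose representation function of some order has the expected order of magnitude. We show that, for all large $h$, the set $B$ contains an asymptotic basis of order $h$ with $O(x^{1/h})$ elements up to $x$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
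\section{Introduction}
 Given $A\subseteq \Z_{\geq 1}$ and an integer $h\geq 2$, write $A(x) := |A\cap[1,x]|$ and
 \[ r_{A,h}(n) := \#\{(a_1,\ldots,a_h)\in A^h ~|~ a_1+\cdots+a_h = n\}. \]
 The set $A$ is an \emph{asymptotic basis of order $h$} if $r_{A,h}(n)>0$ for all large $n$. Since $\sum_{n\leq x} r_{A,h}(n)\leq A(x)^h$, such a set satisfies
 \begin{equation}
  A(x) \gg x^{1/h}, \label{trivial}
 \end{equation}
 and the same is true if $A$ only represents the large integers in one residue class. We call an asymptotic basis of order $h$ \emph{thin} if $A(x)\ll x^{1/h}$.\footnote{Some authors use the word for bases with $A(x)\ll (x\log x)^{1/h}$. Here it always has the strict meaning.} Thin bases of every order were constructed by Raikov \cite{rai37} and St\"ohr \cite{sto37} in 1937 using digit expansions; see also Cassels \cite{cas57}.

 It is harder to find sparse bases inside a prescribed sequence. This problem was studied for the squares by Erd\H{o}s--Nathanson \cite{erdnat81}, and is surveyed in Nathanson \cite{nat87}. In 1986, Wirsing \cite[Theorem 2]{wir86} proved that for every $h\geq 3$ there is a set $A$ of primes with
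 \begin{equation}
  A(x) \ll (x\log x)^{1/h} \label{wirsing}
 \end{equation}
 such that $r_{A,h}(n)>0$ for all large $n\equiv h\pmod 2$. Granville \cite[Theorem 2]{gra07} obtained the case $h=2$ under a quantitative form of Goldbach's conjecture, and T\'afula \cite{taf25} showed that for $h\geq 3$ one can have $r_{A,h}(n)\asymp \log n$ for these $n$. The bound \eqref{wirsing} also appears in the theorems of Vu \cite{vu00} and Wooley \cite{woo03} on Waring's problem. For the primes, we know of no published improvement of \eqref{wirsing} for any $h$. We are concerned with the gap between \eqref{trivial} and \eqref{wirsing}.

 \begin{quest}
  Can the logarithm be removed from Wirsing's theorem? Which sequences contain a thin basis?
 \end{quest}

 The logarithm is characteristic of Erd\H{o}s's method \cite{erd56}, in which elements are kept independently at random. There, an integer with $\mu$ expected representations is missed with probability about $e^{-\mu}$, so $\mu$ has to be of order $\log n$. In a thin basis, however, the average number of representations is bounded. The digit constructions achieve this by using very long arithmetic progressions, which the primes do not contain.

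\subsection{Primes}
 Our first theorem shows that \eqref{trivial} is nevertheless attained as soon as there are enough summands.

 \begin{thm}\label{MT1}
  Let $h\geq 40$. There exists a set $A$ of odd primes with
  \[ A(x) \ll x^{1/h} \]
  such that every sufficiently large integer $n\equiv h\pmod 2$ is a sum of $h$ elements of $A$.
 \end{thm}

 If both parities are to be represented, then one summand has to be spent on the prime $2$, and we again obtain the exact order.

 \begin{cor}\label{MC}
  Let $h\geq 41$. Every asymptotic basis $A$ of order $h$ consisting of primes satisfies $A(x)\gg x^{1/(h-1)}$, and there is one with $A(x)\ll x^{1/(h-1)}$.
 \end{cor}

\subsection{General sequences}
 For a real number $a\geq 0$ and an integer $k\geq 3$, put
 \begin{equation}
  d := \lfloor a\rfloor+1,\qquad m := \max\{k+\lfloor a\rfloor,\ \lfloor 3a\rfloor\}+1,\qquad h_0(a,k) := 2d(m+1)+2k. \label{defh0}
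 \end{equation}
 Recall that a positive measurable function $\delta$ is \emph{slowly varying} if $\delta(cx)\sim\delta(x)$ for every fixed $c>0$.

 \begin{thm}\label{MT2}
  Let $s\geq 2$ be an integer, let $a\geq 0$, and let $\delta(x)\gg (\log x)^{-a}$ be slowly varying. Suppose that $B\subseteq\Z_{\geq 1}$ satisfies
  \begin{equation}
   r_{B,s}(n) \asymp n^{s-1}\delta(n)^s \label{hyp}
  \end{equation}
  for all large $n$. Then $B$ contains a thin basis of order $h$ for every $h\geq h_0(a,s+1)+s+1$.
 \end{thm}

 Condition \eqref{hyp} says that $B(x)\asymp x\delta(x)$ and that $r_{B,s}(n)$ is comparable to its average. Nothing is assumed about the distribution of $B$ in short intervals or progressions. Theorem \ref{MT1} is the case $s=3$, $a=1$.

\subsection{Cyclic groups}
 Most of the work takes place in $G := \Z/q\Z$, with $q$ prime. For a real function $f$ on $G$, let $f^{*k}(y)$ denote the average of $f(y_1)\cdots f(y_k)$ over the solutions of $y_1+\cdots+y_k=y$.

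 \begin{thm}\label{MT3}
  Fix $a\geq 0$, $C\geq 1$, and integers $k\geq 3$ and $h\geq h_0 := h_0(a,k)$. Let $q$ be a sufficiently large prime, and let $f$ be a function on $G$ with mean $1$ and support $S$ such that
  \begin{equation}
   0\leq f(y)\leq C(\log q)^a,\qquad C^{-1}\leq f^{*k}(y)\leq C \qquad (y\in G). \label{hypf}
  \end{equation}
  Put $S_i := S$ for $i\leq h_0$, and for $h_0<i\leq h$ let $S_i\subseteq G$ be any set with $|S_i|\geq q^{1-1/(2h)}$. Then there exist $A_i\subseteq S_i$ such that
  \[ A_1+\cdots+A_h = G \qquad\text{and}\qquad |A_i|\ll q^{1/h}\quad (1\leq i\leq h). \]
 \end{thm}

 We describe the proof briefly. Each summand is responsible for one digit of the target, in a randomly chosen numeration system for $G$. A summand can be moved into $S$ by perturbing it in digits which are dealt with later. The difficulty lies with the last summands, since there are no later digits in which to hide their perturbations. To cancel these errors, we replace each element $y$ of some of the earlier sets by a translate $y+P\subseteq S$ of a fixed \emph{pattern} $P$ with slightly fewer than $\log q$ elements.

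 We cannot prescribe the patterns, but only sample them from $S$, and patterns of the permitted size cancel only a fixed proportion of the errors. The remaining cases are treated in successive rounds by two distinguished summands. In each round one of the two is frozen, so that the error which caused the last failure does not change. The other is chosen anew, from a set which needs to list only the cases that failed. This set is so small that it pays for a much lower failure rate in the next round, and the costs of the rounds form a convergent series. This is the content of Lemma \ref{main}.

 We have not optimized the number $40$, but the method needs several disjoint groups of summands, and does not reach the smallest orders.

 \begin{prob}
  Does Theorem \ref{MT1} hold for every $h\geq 3$?
 \end{prob}

 \begin{ntt}
  The symbols $O$, $o$, $\ll$, $\gg$, $\asymp$, $\sim$ have their usual meaning. Implied constants may depend on $a$, $k$, $C$, $h$, and in Section \ref{secint} on $B$ and $\delta$. Intervals are intervals of integers, and $e(\theta) := e^{2\pi i\theta}$. For $\alpha\in G$ and $U\subseteq\Z$ we write $\alpha U := \{\alpha u ~|~ u\in U\}$, whereas for $V\subseteq G$ the symbol $kV$ denotes the $k$-fold sumset. Convolutions and norms of functions on $\Z$ are taken with respect to counting measure. Random elements of $G$ are uniformly distributed.
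 \end{ntt}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Probabilistic setup}\label{secsetup}
 In Sections \ref{secsetup}--\ref{seccyc} we work under the hypotheses of Theorem \ref{MT3}, with $q\to\infty$. Write $D := C(\log q)^a$, so that $|S|\geq q/D$ and $f^2$ has mean at most $D$. By \eqref{defh0},
 \begin{equation}
  d>a,\qquad m>k+a,\qquad m>3a. \label{ineqs}
 \end{equation}
 Let $X$ be the largest power of $2$ not exceeding $\log q/(\log\log q)^2$. This will be the order of magnitude of our patterns. Put $\Lambda := (2m+1)(2d+2)+1$ and
 \[ W := X^m,\qquad K_j := 2^{\Lambda^j},\qquad W_j := (X/K_j^2)^m \qquad (j\geq 0), \]
 and let $J$ be the least integer with $K_J\geq(\log\log q)^2$. Then $1\leq J\leq \log\log q$ and $K_J\leq(\log\log q)^{2\Lambda}$. Hence $W_J\mid W_{J-1}\mid\cdots\mid W_0\mid W$ are powers of $2$, all of size $(\log q)^{m+o(1)}$. Setting $\eps := (\log q)^{-(m-3a)/5}$, we have
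 \begin{equation}
  D^3/W_j\leq\eps^4\quad (0\leq j\leq J),\qquad J\eps = o(1). \label{epsbd}
 \end{equation}
 All estimates below are uniform in $j$.

\subsection{Random boxes and random shifts}
 The first lemma is the familiar use of pairwise independence for sampling (cf. Chor--Goldreich \cite{chogol89}).

 \begin{lem}\label{box}
  Let $U\subseteq\Z^n$ be a non-empty set of vectors which are distinct modulo $q$, and let $\psi:\Z^n\to G$ be a uniformly random homomorphism.
  \begin{enumerate}[label=\textnormal{(\roman*)}]
   \item If $Y\subseteq G$ is non-empty and $y\in G$ is random and independent of $\psi$, then $y+\psi(U)$ is disjoint from $Y$ with probability at most $q/(|Y||U|)$.
   \item If $|U|\geq 4q$, then $\psi(U-U)=G$ with probability at least $3/4$.
  \end{enumerate}
 \end{lem}
 \begin{proof}
  The elements $y+\psi(u)$, $u\in U$, are uniform and pairwise independent. The number of them lying in $Y$ has mean $|Y||U|/q$ and variance at most its mean, so (i) follows from Chebyshev's inequality.

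  For (ii), let $Z$ count the pairs $(u,u')\in U^2$ with $\psi(u)=\psi(u')$. By Cauchy--Schwarz, $Z\geq |U|^2/|\psi(U)|\geq |U|^2/q$, while $\E(Z)\leq |U|^2/q+|U|$. Markov's inequality, applied to $Z-|U|^2/q$, shows that $Z<2|U|^2/q$ with probability at least $3/4$. In that case $|\psi(U)|>q/2$, so $\psi(U)$ meets each of its translates.
 \end{proof}

 Any sumset can be moved into $S$ if we allow a logarithmic loss. We will apply this only to small exceptional sets.

 \begin{lem}\label{shift}
  For any $Z_1,\ldots,Z_{2k}\subseteq G$ there exist $Z'_1,\ldots,Z'_{2k}\subseteq S$ such that
  \[ Z_1+\cdots+Z_{2k}\subseteq Z'_1+\cdots+Z'_{2k},\qquad |Z'_i|\ll (D^{2k}\log q)\,|Z_i|. \]
 \end{lem}
 \begin{proof}
  Fix one representation $z=z_1+\cdots+z_{2k}$ of each element of the sumset. If $(\tau_1,\ldots,\tau_{2k})\in G^{2k}$ is uniform among the vectors with sum $0$, then
  \[ \Pr(z_i+\tau_i\in S\text{ for all } i)\geq D^{-2k}f^{*2k}(z)\geq C^{-1}D^{-2k}. \]
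  Take $\lceil 2CD^{2k}\log q\rceil$ independent such vectors. The probability that none of them works for a given $z$ is at most $q^{-2}$, so there is a choice for which every $z$ is served by some vector. Let $Z'_i$ be the union of the corresponding sets $(Z_i+\tau_i)\cap S$.
 \end{proof}

\subsection{Short progressions}
 We show next that the bounds for $f^{*k}$ survive, in mean square, when $f$ is restricted to random progressions of length $2W_j+1$ with a common difference.

 \begin{lem}\label{local}
  Let $H=W_j$ with $1\leq j\leq J$, and let $\pi$ be the uniform probability measure on $[-H,H]$. Let $\alpha,y_1,\ldots,y_k\in G$ be random and independent, and define $\nu_i(w) := f(y_i+\alpha w)\pi(w)$ for $w\in\Z$. Write
  \[ \nu_1*\cdots*\nu_k(w) = f^{*k}(y_1+\cdots+y_k+\alpha w)\,\pi^{*k}(w)+\mathcal{E}(w). \]
  Then $\|\mathcal{E}\|_2\leq D/(\eps H)$ with probability $1-O(\eps)$.
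 \end{lem}
 \begin{proof}
  Expand $f(y)=\sum_{\xi\in G}\widehat{f}(\xi)e(\xi y/q)$, so that $|\widehat{f}(\xi)|\leq 1$ and $\sum_\xi|\widehat{f}(\xi)|^2\leq D$. For functions on $\Z$ write $\widehat{\nu}(\theta) := \sum_w\nu(w)e(\theta w)$. Then
  \[ \widehat{\nu}_1(\theta)\cdots\widehat{\nu}_k(\theta) = \sum_{\xi_1,\ldots,\xi_k\in G}\ \prod_{i=1}^{k}\widehat{f}(\xi_i)\,e(\xi_iy_i/q)\,\widehat{\pi}(\theta+\alpha\xi_i/q). \]
  The terms with $\xi_1=\cdots=\xi_k$ add up to the transform of the main term, so the remaining ones add up to $\widehat{\mathcal{E}}(\theta)$. Put
  \[ b_\xi(\theta) := |\widehat{f}(\xi)\,\widehat{\pi}(\theta+\alpha\xi/q)|^2\in[0,1],\qquad \sigma := \sum_\xi b_\xi,\qquad \Delta := \sum_{\xi\neq\xi'}b_\xi b_{\xi'}. \]
  In each remaining term we have $\xi_i\neq\xi_1$ for some $i\geq 2$. Parseval's identity and orthogonality in $y_1,\ldots,y_k$ therefore give
  \begin{equation}
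   \E\big(\|\mathcal{E}\|_2^2 ~\big|~ \alpha\big)\leq (k-1)\int_0^1\sigma(\theta)^{k-2}\Delta(\theta)\,\mathrm{d}\theta. \label{condvar}
  \end{equation}

  As $\pi$ is even, $|\widehat{\pi}|^2$ is the transform of $\pi*\pi$, and so
  \[ \int_0^1\Delta(\theta)\,\mathrm{d}\theta = \sum_{\xi\neq\xi'}|\widehat{f}(\xi)\widehat{f}(\xi')|^2\sum_{|w|\leq 2H}(\pi*\pi)(w)^2\,e\big(\alpha(\xi-\xi')w/q\big). \]
  Since $q>2H$ is prime, only $w=0$ survives averaging over $\alpha$, and the expectation is at most $D^2/H^2$. Thus, with probability at least $1-\eps$,
  \begin{equation}
   \int_0^1\Delta(\theta)\,\mathrm{d}\theta\leq\frac{D^2}{\eps H^2}. \label{intDelta}
  \end{equation}
  Fix such an $\alpha$. The function $\Delta$ is a non-negative trigonometric polynomial of degree at most $4H$, so each of its $8H+1$ coefficients is bounded in modulus by its integral. By \eqref{epsbd}, it follows that $\Delta\leq 9D^2/(\eps H)\leq 2$ everywhere. Hence $\sigma^2=\sum_\xi b_\xi^2+\Delta\leq\sigma+2$, that is, $\sigma\leq 2$. Now \eqref{condvar} and \eqref{intDelta} give $\E(\|\mathcal{E}\|_2^2 ~|~ \alpha)\ll D^2/(\eps H^2)$, and Markov's inequality finishes the proof.
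 \end{proof}

 \begin{lem}\label{almost}
  There is a constant $c>0$ with the following property. Let $1\leq j\leq J$, and let $\alpha,y_1,\ldots,y_m\in G$ be random and independent. With probability $1-O(\eps)$, there exist $U_1,\ldots,U_m\subseteq[-W_j,W_j]$ such that $y_i+\alpha U_i\subseteq S$ and $|U_i|\leq X/K_j$ for every $i$, and
  \[ \big|[-W_j,W_j]\setminus(U_1+\cdots+U_m)\big|\leq 3W_j\,e^{-cK_j}. \]
 \end{lem}
 \begin{proof}
  Put $M := X/K_j^2$ and $H := W_j=M^m$, and define $\nu_1,\ldots,\nu_m$ as in Lemma \ref{local}. By pairwise independence, the $\nu_i$-mass of a fixed set $U$ has mean $\pi(U)$ and variance at most $D/H$. So, with probability $1-O(\eps)$, we have
  \begin{equation}
   \frac{1}{2m}\leq\nu_i([-H/m,H/m])\leq\nu_i(\Z)\leq 2\qquad (1\leq i\leq m), \label{mass}
  \end{equation}
  and the conclusion of Lemma \ref{local} holds for every choice of $k$ distinct indices. Fix such $\alpha,y_1,\ldots,y_m$.

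  For non-empty $I\subseteq\{1,\ldots,m\}$, let $\nu_I$ be the convolution of the $\nu_i$ with $i\in I$. We claim that
  \begin{equation}
   \|\nu_I\|_\infty\ll M^{-|I|},\qquad \nu_{\{1,\ldots,m\}}(w)\gg M^{-m}\quad (|w|\leq H). \label{flat}
  \end{equation}
  From $\nu_i\leq D/H$ and \eqref{mass} we get $\|\nu_I\|_\infty\ll D/H$ and $\|\nu_I\|_2^2\ll D/H$ for every $I$. By \eqref{ineqs} we have $D\leq M^{m-k}$, which settles the case $|I|\leq k$. If $|I|>k$, write $I=I'\sqcup I''$ with $|I'|=k$, and decompose $\nu_{I'}$ as in Lemma \ref{local}. By Cauchy--Schwarz and \eqref{epsbd},
  \[ \|\mathcal{E}*\nu_{I''}\|_\infty\ll\frac{D}{\eps H}\Big(\frac{D}{H}\Big)^{1/2}\leq\frac{\eps}{H}. \]
  By \eqref{hypf}, the main term contributes to $\nu_I$ an amount between $C^{-1}$ and $C$ times $\pi^{*k}*\nu_{I''}$. This is $\ll 1/H$ everywhere. It is also $\gg 1/H$ on $[-H,H]$, because $\nu_{I''}([-H,H])\gg 1$ by \eqref{mass}, and $\pi^{*k}\gg 1/H$ on $[-2H,2H]$ when $k\geq 3$. This proves \eqref{flat}.

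  For each $i$, draw $M$ points $w_{i,1},\ldots,w_{i,M}$ from the distribution $\nu_i/\nu_i(\Z)$, all independently. Note that $y_i+\alpha w_{i,n}\in S$. Given $|w|\leq H$, let $Z$ count the tuples $(n_1,\ldots,n_m)\in[1,M]^m$ with $\sum_i w_{i,n_i}=w$. Then $\E(Z)\gg 1$ by \eqref{flat}. Given that one tuple is counted, a tuple differing from it exactly in the positions $I\neq\varnothing$ is counted with probability $\ll\|\nu_I\|_\infty$, and there are at most $M^{|I|}$ of these. Hence $\E(Z^2)\ll\E(Z)$, and
  \[ \Pr(Z>0)\geq \E(Z)^2/\E(Z^2)\geq c \]
  for some constant $c>0$.

  Repeat the experiment $K_j$ times independently, and let $U_i$ consist of all the points drawn from $\nu_i$. Then $|U_i|\leq K_jM=X/K_j$, and the expected number of $w\in[-H,H]$ outside $U_1+\cdots+U_m$ is at most $3He^{-cK_j}$.
 \end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cancelling errors: main lemma}\label{secmain}
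 Define the index sets
 \[ \cI := [1,2d(m+1)],\qquad \cR := [1,2d+2],\qquad \cT_1 := [3,d+2],\qquad \cT_2 := [d+3,2d+2], \]
 and $\cT := \cT_1\cup\cT_2$, so that $\cR=\{1,2\}\sqcup\cT$. We call a vector $\lambda\in\Z^{\cR}$ a \emph{label}, and write $\lambda(\rho)$ for its coordinates and $\mathbf{e}_\rho$ for the standard basis vectors. For $P\subseteq G$, let
 \[ Y(P) := \{y\in G ~|~ y+P\subseteq S\}. \]

 In the next lemma, the two distinguished summands carry a label as well as an element of a pattern. The choice of the label $\lambda_p$ will cause $d$ errors $\omega_t(\lambda_p)$, $t\in\cT_p$. We have no control over these, so we allow them to be arbitrary functions with values in a set $\Omega$.

 \begin{lem}[Main lemma]\label{main}
  Let $\Omega\subseteq G$ be non-empty with $|\Omega|\ll X$, and let $\phi:\Z^{\cR}\to G$ be a uniformly random homomorphism. With probability $1-o(1)$, uniformly in $\Omega$, there exist sets $P_i\subseteq G$ \textnormal{($i\in\cI$)} and $\cA_p\subseteq\Z^{\cR}\times P_p$ \textnormal{($p=1,2$)} with the following properties.
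  \begin{enumerate}[label=\textnormal{(\roman*)}]
   \item \textnormal{(Size)} $|P_i|\ll X$ and $|\cA_p|\ll WX$.\smallskip
   \item \textnormal{(Popularity)} $|Y(P_i)|\geq q^{1-1/(2h)}$.\smallskip
   \item \textnormal{(Cancellation)} For every $z\in[-W,W]^{\cR}$ and all functions $\omega_t:\Z^{\cR}\to\Omega$ \textnormal{($t\in\cT$)}, there are $x_i\in P_i$ and labels $\lambda_1,\lambda_2$ such that $(\lambda_p,x_p)\in\cA_p$ for $p=1,2$, and
   \begin{equation}
    \phi(\lambda_1)+\phi(\lambda_2)+\sum_{i\in\cI}x_i = \phi(z)+\sum_{t\in\cT_1}\omega_t(\lambda_1)+\sum_{t\in\cT_2}\omega_t(\lambda_2). \label{cancel}
   \end{equation}
  \end{enumerate}
 \end{lem}

 The proof occupies the rest of this section.

\subsection{The patterns}
 Write $\alpha_\rho := \phi(\mathbf{e}_\rho)$, and take further independent random elements $y_i\in G$, $i\in\cI$. With probability $1-o(1)$ both of the following hold.
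 \begin{enumerate}[label=(\alph*)]
  \item For all $i\in\cI$, $\rho\in\cR$ and $\omega\in\Omega$, there is $g_{i,\rho}(\omega)\in[0,W_J)$ such that
  \[ y_i+\omega+\alpha_\rho\, g_{i,\rho}(\omega)\in S. \]
  \item For all $1\leq j\leq J$, $\rho\in\cR$ and $I\subseteq\cI$ with $|I|=m$, the conclusion of Lemma \ref{almost} holds for $\alpha_\rho$ and $(y_i)_{i\in I}$, with sets that we denote by $U_i^{j,\rho,I}$.
 \end{enumerate}
 Indeed, (a) fails with probability $\ll XD/W_J=o(1)$, by Lemma \ref{box} (i) and \eqref{ineqs}, and (b) fails with probability $O(J\eps)=o(1)$. When they hold, define
 \[ Q_{i,j} := \bigcup_{\rho\in\cR}\ \bigcup_{I\ni i}\alpha_\rho U_i^{j,\rho,I},\qquad P_i := \{\omega+\alpha_\rho\, g_{i,\rho}(\omega) ~|~ \omega\in\Omega,\ \rho\in\cR\}\cup\bigcup_{j=1}^{J}Q_{i,j}. \]
 Then $y_i\in Y(P_i)$ and $|Q_{i,j}|\ll X/K_j$. As $\sum_j 1/K_j$ converges, we have $|P_i|\leq C_1X$ for a constant $C_1$.

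 To prove (ii), we use the principle that a small configuration seen at a random point is likely to occur often. This is the averaging argument of dependent random choice (cf. Fox--Sudakov \cite{foxsud11}); Pomerance--S\'ark\"ozy--Stewart \cite{pss88} used a related count to find sumsets in the primes. Condition on $\phi$. Every $P_i$ lies in the set
 \[ (\Omega\cup\{0\})+\bigcup_{\rho\in\cR}\alpha_\rho[-W,W], \]
 which does not depend on the $y_i$, and has $(\log q)^{O(1)}$ elements. The number of its subsets $P$ with $|P|\leq C_1X$ is at most $\exp(O(X\log\log q))=q^{o(1)}$. Call such a subset \emph{rare} if $|Y(P)|<q^{1-1/(2h)}$. The probability that some $y_i$ belongs to $Y(P)$ for some rare $P$ is at most $q^{-1/(2h)+o(1)}$. Outside this event no $P_i$ is rare, which is (ii).

 The rest of the proof is deterministic.

\subsection{The labels}
 For $1\leq j\leq J$, let $E_j$ be the union, over all $\rho$ and $I$, of the sets $[-W_j,W_j]\setminus\sum_{i\in I}U_i^{j,\rho,I}$. Define the sets of \emph{failures} by $\cB_0 := [0,W_0)\times\Omega$ and
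 \[ \cB_j := \{(u,\omega)\in[0,W_j)\times\Omega ~|~ u-g_{i,\rho}(\omega)\in E_j\text{ for some } i\in\cI,\ \rho\in\cR\}. \]
 By (b), and trivially for $j=0$,
 \begin{equation}
  |\cB_j|\ll WX\,e^{-cK_j}\qquad (0\leq j\leq J). \label{fewfail}
 \end{equation}
 In particular $\cB_J=\varnothing$, because $K_J\geq(\log\log q)^2$.

 For $n\in\Z$, let $[n]_j\in[0,W_j)$ be the residue of $n$ modulo $W_j$. For $0\leq j\leq J$ and $\rho\in\cR$, put
 \[ \cL_{j,\rho} := \{\lambda\in\Z^{\cR} ~|~ \|\lambda\|_\infty\leq 2(j+1)W,\text{ and } W_j \text{ divides } \lambda(\rho')\text{ for all }\rho'\neq\rho\}. \]
 These sets increase with $j$. A residue class modulo $W_j$ contains $\ll (j+1)K_j^{2m}\leq K_j^{2m+1}$ integers of absolute value at most $2(j+1)W$. Therefore, by the choice of $\Lambda$, for every $u$ we have
 \begin{equation}
  \#\{\lambda\in\cL_{j,\rho} ~|~ \lambda(\rho)\equiv u \ (\mathrm{mod}\ W_j)\}\ll K_j^{\Lambda-1}. \label{fewlab}
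 \end{equation}

 For $p=1,2$, let $\cA_p$ consist of the following pairs, where $1\leq j\leq J$ and $\rho,\rho'\in\cR$:
 \begin{enumerate}[label=(\Roman*)]
  \item the pairs $(\lambda,x)$ with $\lambda\in\cL_{j-1,\rho}$ and $x\in Q_{p,j}$;
  \item the pairs $(\lambda,\ \omega+\alpha_{\rho'}\,g_{p,\rho'}(\omega))$ with $\lambda\in\cL_{j,\rho}$ and $([\lambda(\rho)]_{j-1},\omega)\in\cB_{j-1}$.
 \end{enumerate}
 Recall that $K_j=K_{j-1}^{\Lambda}$. For a given $j$, by \eqref{fewlab} there are $\ll WK_{j-1}^{\Lambda-1}\cdot X/K_j=WX/K_{j-1}$ pairs of type (I). Since $W_j\mid W_{j-1}$, there are $\ll K_j^{\Lambda-1}|\cB_{j-1}|$ pairs of type (II). Together with \eqref{fewfail}, this gives
 \[ |\cA_p|\ll WX\sum_{j\geq 0}\Big(\frac{1}{K_j}+K_j^{\Lambda^2}e^{-cK_j}\Big)\ll WX, \]
 which completes the proof of (i).

\subsection{The rounds}
 It remains to prove (iii). Fix $z$ and the functions $\omega_t$. A \emph{position of level $j$} is a triple $(\kappa,\lambda_1,\lambda_2)$, where $\kappa$ is a permutation of $\cR$, $\lambda_p\in\cL_{j,\kappa(p)}$ for $p=1,2$, and
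 \begin{equation}
  \lambda_1+\lambda_2+\sum_{t\in\cT}u_t\,\mathbf{e}_{\kappa(t)} = z,\qquad\text{with } u_t := [z(\kappa(t))]_j. \label{position}
 \end{equation}
 We say that the position \emph{fails at} $t\in\cT_p$ if $(u_t,\omega_t(\lambda_p))\in\cB_j$.

 There is a position of level $0$: take $\kappa$ to be the identity and $\lambda_1=z(1)\mathbf{e}_1$, and solve \eqref{position} for $\lambda_2$. It fails at every $t$, by the definition of $\cB_0$.

 Let $1\leq j\leq J$, and suppose that a position $(\kappa,\lambda_1,\lambda_2)$ of level $j-1$ fails at $t_0\in\cT_p$. Write $\bar{p} := 3-p$. Let $\kappa'$ be obtained from $\kappa$ by exchanging its values at $t_0$ and $\bar{p}$, and put
 \[ \lambda'_p := \lambda_p,\qquad \lambda'_{\bar{p}} := z-\lambda_p-\sum_{t\in\cT}[z(\kappa'(t))]_j\,\mathbf{e}_{\kappa'(t)}. \]
 We check that $(\kappa',\lambda'_1,\lambda'_2)$ is a position of level $j$. Equation \eqref{position} holds by construction, and
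 \begin{equation}
  \lambda'_p\in\cL_{j-1,\kappa'(p)}\subseteq\cL_{j,\kappa'(p)}. \label{frozen}
 \end{equation}
 Next, $\|\lambda'_{\bar{p}}\|_\infty\leq W+2jW+W$. For $t\in\cT$, the coordinate $\kappa'(t)$ of $\lambda'_{\bar{p}}$ is divisible by $W_j$, because that of $\lambda_p$ is. Its coordinate $\kappa'(p)=\kappa(p)$ equals that of $\lambda_{\bar{p}}$, by \eqref{position} at level $j-1$, so it is divisible by $W_j$ too. Hence $\lambda'_{\bar{p}}\in\cL_{j,\kappa'(\bar{p})}$, as required.

 The new position retains a record of the old failure. Indeed, $\kappa'(\bar{p})=\kappa(t_0)$, and this coordinate of $\lambda'_{\bar{p}}$ is congruent to $z(\kappa(t_0))$ modulo $W_{j-1}$. Moreover $\omega_{t_0}(\lambda'_p)=\omega_{t_0}(\lambda_p)$, since this label was not changed. Thus
 \begin{equation}
  \big([\lambda'_{\bar{p}}(\kappa'(\bar{p}))]_{j-1},\ \omega_{t_0}(\lambda'_p)\big)\in\cB_{j-1}. \label{record}
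 \end{equation}

 Repeat this step as long as the current position fails somewhere. Since $\cB_J=\varnothing$, we stop at a position of some level $1\leq j\leq J$ which fails nowhere. We now denote this final position by $(\kappa,\lambda_1,\lambda_2)$, and let $t_0$, $p$, $\bar{p}$ refer to the last step. Write $\omega_t$ for $\omega_t(\lambda_1)$ if $t\in\cT_1$, and for $\omega_t(\lambda_2)$ if $t\in\cT_2$.

 Partition $\cI$ into $2d$ sets $\{i_t\}\sqcup I_t$ ($t\in\cT$) with $|I_t|=m$, in such a way that $i_{t_0}=\bar{p}$ and $p\in I_{t_0}$. For each $t$ we have $(u_t,\omega_t)\notin\cB_j$, so $u_t-g_{i_t,\kappa(t)}(\omega_t)$ lies in $[-W_j,W_j]\setminus E_j$. Consequently,
 \[ u_t = g_{i_t,\kappa(t)}(\omega_t)+\sum_{i\in I_t}w_i\qquad\text{for some } w_i\in U_i^{j,\kappa(t),I_t}. \]
 Set $x_{i_t} := \omega_t+\alpha_{\kappa(t)}\,g_{i_t,\kappa(t)}(\omega_t)$, and $x_i := \alpha_{\kappa(t)}w_i\in Q_{i,j}$ for $i\in I_t$. Then $x_i\in P_i$ for every $i\in\cI$, and
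 \[ \sum_{i\in\cI}x_i=\sum_{t\in\cT}\big(\omega_t+\alpha_{\kappa(t)}u_t\big). \]
 Applying $\phi$ to \eqref{position} now gives \eqref{cancel}. Finally, $(\lambda_p,x_p)$ is a pair of type (I) in $\cA_p$ by \eqref{frozen}, and $(\lambda_{\bar{p}},x_{\bar{p}})$ is a pair of type (II) in $\cA_{\bar{p}}$ by \eqref{record}. This proves Lemma \ref{main}. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclic case: Theorem \ref{MT3}}\label{seccyc}
 Split the $2k$ indices in $\cF := [1,h_0]\setminus\cI$ into two sets $\cF_1$, $\cF_2$ of size $k$. These will be the ``last'' summands. Put $L := \lceil 4q^{1/h}\rceil$, and define the lengths of the digits by
 \[ M_i := \begin{cases} \lceil L/(WX)\rceil &\text{if } i=1,2,\\ \lceil L/X\rceil &\text{if } i\in\cI\setminus\{1,2\},\\ L &\text{if } i\in[1,h]\setminus\cI. \end{cases} \]
 Since $X^{|\cI|}=(WX)^{2d}$, we have
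 \begin{equation}
  M_1\cdots M_h\cdot W^{2d+2}X^{2d}\geq L^h\geq 4q. \label{volume}
 \end{equation}
 Let $R := \lceil D^{2k}\log q\rceil$, and fix an integer $\ell$ with
 \begin{equation}
  \ell(d-a)/2 > 2d+2k(2ka+1). \label{defell}
 \end{equation}

\subsection{Choice of the digits}
 Choose, all independently, a random homomorphism $\phi:\Z^{\cR}\to G$ and random elements $\gamma_t$ ($t\in\cT$), $\vartheta_1,\ldots,\vartheta_\ell$, and $\beta_i,\tau_i$ ($1\leq i\leq h$) of $G$. Write $\Theta := \{\vartheta_1,\ldots,\vartheta_\ell\}$, and
 \[ V_p := \Theta+\sum_{t\in\cT_p}\gamma_t[0,X),\qquad \Omega := \bigcup_{t\in\cT}\Big(\gamma_t[-(k+1)X,X]-(k\Theta\cup\{0\})\Big). \]
 Then $0\in\Omega$, $|\Omega|\ll X$, and $\Omega$ is independent of $\phi$. So, with probability $1-o(1)$, Lemma \ref{main} provides sets $P_i$, $\cA_1$, $\cA_2$. We select them by a rule which depends only on $\Omega$ and $\phi$. Put $Y_i := Y(P_i)$ for $i\in\cI$. For $i>h_0$, put $P_i := \{0\}$ and $Y_i := S_i$. For all $i\geq 3$ outside $\cF$, put $\cA_i := \{0\}\times P_i$. Then, for every $i\notin\cF$,
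 \begin{equation}
  Y_i+P_i\subseteq S_i,\qquad |Y_i|\geq q^{1-1/(2h)},\qquad M_i|\cA_i|\ll L. \label{unif}
 \end{equation}

 \begin{lem}\label{choice}
  With positive probability, these sets exist and the following hold.
  \begin{enumerate}[label=\textnormal{(\roman*)}]
   \item Every element of $G$ has the form
   \begin{equation}
    \sum_{i=1}^{h}(\tau_i+\beta_in_i)+\phi(z)+\sum_{t\in\cT}\gamma_tw_t, \label{expansion}
   \end{equation}
   with $|n_i|\leq M_i$, $z\in[-W,W]^{\cR}$ and $|w_t|\leq X$.\smallskip

   \item For every $i\notin\cF$, every $|n|\leq M_i$ and every label $\lambda$ occurring in $\cA_i$, there are integers $b_{i,j}(n,\lambda)\in[0,L)$, $j\in\cF$, such that
   \[ y_i(n,\lambda) := \tau_i+\beta_in+\phi(\lambda)+\sum_{j\in\cF}\beta_j\,b_{i,j}(n,\lambda)\in Y_i. \]
   Moreover, $b_{1,j}=0$ for $j\in\cF_2$, and $b_{2,j}=0$ for $j\in\cF_1$.\smallskip

   \item For $p=1,2$ and $j\in\cF_p$, the set
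   \[ N_j := \{n\in[-hL,hL] ~|~ (\tau_j+\beta_jn+V_p)\cap S=\varnothing\} \]
   has at most $L/(X^{2d}R^{2k})$ elements.
  \end{enumerate}
 \end{lem}
 \begin{proof}
  By \eqref{volume} and Lemma \ref{box} (ii), applied to the box $\prod_i[0,M_i)\times[0,W)^{\cR}\times[0,X)^{\cT}$, statement (i) has probability at least $3/4$. We show that (ii) and (iii) have probability $1-o(1)$.

  For (ii), condition on $\Omega$ and $\phi$. We use only the indices $j\in\cF_2$ when $i=2$, and only $j\in\cF_1$ otherwise, setting the other $b_{i,j}$ equal to $0$. The element $\tau_i+\beta_in+\phi(\lambda)$ is uniform and independent of $(\beta_j)_{j\in\cF}$. By Lemma \ref{box} (i) with $U=[0,L)^k$, a given triple $(i,n,\lambda)$ has no solution with probability at most $q^{1/(2h)}L^{-k}\leq L^{1/2-k}$. There are only $O(L)$ triples, by \eqref{unif}.

  For (iii), let $\eta_p$ be the proportion of $y\in G$ for which $y+\sum_{t\in\cT_p}\gamma_t[0,X)$ is disjoint from $S$. Lemma \ref{box} (i) gives $\E(\eta_p)\leq D/X^d=(\log q)^{a-d+o(1)}$. So $\eta_p\leq(\log q)^{-(d-a)/2}$ with probability $1-o(1)$. Conditionally on all the variables other than $\vartheta_1,\ldots,\vartheta_\ell$, the expectation of $|N_j|$ is $(2hL+1)\eta_p^{\ell}$. By \eqref{defell}, this is $o(L/(X^{2d}R^{2k}))$, and we conclude by Markov's inequality.
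 \end{proof}

\subsection{Covering the group}
 Fix an outcome as in Lemma \ref{choice}. For $i\notin\cF$, define
 \[ A_i := \{y_i(n,\lambda)+x ~|~ |n|\leq M_i,\ (\lambda,x)\in\cA_i\}. \]
 By \eqref{unif}, we have $A_i\subseteq S_i$ and $|A_i|\ll L$. For $j\in\cF_p$ and $|n|\leq hL$, choose $v_j(n)\in V_p$ so that
 \[ y_j(n) := \tau_j+\beta_jn+v_j(n) \]
 belongs to $S$ whenever $n\notin N_j$. If $n\in N_j$, any $v_j(n)\in V_p$ will do. Let $A^{\circ}_j$ be the set of all the $y_j(n)$, including those with $n\in N_j$.

 \begin{lem}\label{cover}
  We have $\sum_{i\notin\cF}A_i+\sum_{j\in\cF}A^{\circ}_j=G$.
 \end{lem}
 \begin{proof}
  Take an element of $G$, written as in \eqref{expansion}. Let $p\in\{1,2\}$, and let $\lambda$ be a label occurring in $\cA_p$. For $j\in\cF_p$, define the corrected digit
  \[ n_j(\lambda) := n_j-b_{p,j}(n_p,\lambda)-\sum_{i\geq 3,\ i\notin\cF}b_{i,j}(n_i,0), \]
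  which lies in $[-hL,hL]$. By the definitions of $V_p$ and $\Omega$, we can write
  \begin{equation}
   \sum_{t\in\cT_p}\gamma_tw_t-\sum_{j\in\cF_p}v_j(n_j(\lambda))=\sum_{t\in\cT_p}\omega_t(\lambda)\qquad\text{with }\omega_t(\lambda)\in\Omega. \label{errors}
  \end{equation}
  For the labels $\lambda$ not occurring in $\cA_p$, put $\omega_t(\lambda) := 0$ ($t\in\cT_p$).

  Apply Lemma \ref{main} (iii) to $z$ and these functions, obtaining $\lambda_1$, $\lambda_2$ and $(x_i)_{i\in\cI}$. Put $\lambda_i := 0$ for $i\geq 3$, and $x_i := 0$ for $i>h_0$. The sum
  \[ \sum_{i\notin\cF}\big(y_i(n_i,\lambda_i)+x_i\big)+\sum_{p=1}^{2}\sum_{j\in\cF_p}y_j(n_j(\lambda_p)) \]
  belongs to the sumset in the statement. All the terms $\beta_jb_{i,j}$ in it cancel, so it equals
  \[ \sum_{i=1}^{h}(\tau_i+\beta_in_i)+\phi(\lambda_1)+\phi(\lambda_2)+\sum_{i\in\cI}x_i+\sum_{p=1}^{2}\sum_{j\in\cF_p}v_j(n_j(\lambda_p)). \]
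  By \eqref{cancel} and \eqref{errors}, this is \eqref{expansion}.
 \end{proof}

\subsection{Proof of Theorem \ref{MT3}}
 In view of Lemma \ref{cover}, it is enough to find $A_j\subseteq S$ ($j\in\cF$), of size $O(L)$, whose sumset contains $\sum_{j\in\cF}A^{\circ}_j$. Consider a sum $\sum_{j\in\cF}y_j(n_j)$. If $n_j\notin N_j$ for every $j$, then each term lies in $A_j^{\circ}\cap S$. Suppose instead that $n_i\in N_i$ for some $i\in\cF$. Dividing the other digits by $R$, with remainder, we see that the sum lies in $\sum_{j\in\cF}Z_{i,j}$, where
 \begin{align*}
  Z_{i,j} &:= (\beta_jR)\,[-hL/R-1,\ hL/R]\qquad (j\neq i),\\
  Z_{i,i} &:= \sum_{j\in\cF}\tau_j+\beta_iN_i+kV_1+kV_2+\sum_{j\in\cF\setminus\{i\}}\beta_j[0,R).
 \end{align*}
 As $|kV_p|\ll X^d$, Lemma \ref{choice} (iii) gives $|Z_{i,i}|\ll|N_i|X^{2d}R^{2k-1}\leq L/R$. The other $Z_{i,j}$ also have $O(L/R)$ elements. By Lemma \ref{shift}, there are $Z'_{i,j}\subseteq S$ of size $O(L)$ with $\sum_jZ_{i,j}\subseteq\sum_jZ'_{i,j}$. The sets
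 \[ A_j := (A^{\circ}_j\cap S)\cup\bigcup_{i\in\cF}Z'_{i,j}\qquad (j\in\cF) \]
 have the required properties. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integer case: Theorems \ref{MT2} and \ref{MT1}}\label{secint}
 Let $B$, $s$, $a$, $\delta$ be as in Theorem \ref{MT2}. Put $k := s+1$, and fix $h\geq h_0(a,k)+k$. We use two standard properties of slowly varying functions \cite[Theorems 1.2.1 and 1.5.3]{bgt89}: we have $\delta(y)\sim\delta(x)$ uniformly for $y\asymp x$, and $x^{s-1}\delta(x)^s$ is asymptotic to a non-decreasing function.

 \begin{lem}\label{balanced}
  There is $0<\eta<1$ such that, for all large $n$,
  \[ r_{B,k}(n)\ll n^{k-1}\delta(n)^k\ll r_{B\cap[\eta n,n],\,k}(n). \]
 \end{lem}
 \begin{proof}
  By \eqref{hyp}, $\max_{v\leq x}r_{B,s}(v)\ll x^{s-1}\delta(x)^s$ and $\sum_{v\leq x}r_{B,s}(v)\asymp x^s\delta(x)^s$. The last sum lies between $B(x/s)^s$ and $B(x)^s$, so $B(x)\asymp x\delta(x)$. Now $r_{B,k}(n)=\sum_{b\in B}r_{B,s}(n-b)$. This gives the upper bound, and the terms with $b\leq n/2$ give $r_{B,k}(n)\gg n^{k-1}\delta(n)^k$. The number of representations with a summand less than $\eta n$ is at most
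  \[ kB(\eta n)\max_{v\leq n}r_{B,s}(v)\ll\eta\, n^{k-1}\delta(n)^k \]
  for $n$ large in terms of $\eta$, with an implied constant independent of $\eta$. It suffices to take $\eta$ small.
 \end{proof}

 \begin{lem}\label{block}
  For every large integer $N$ there is $A_N\subseteq B$, with $\min A_N\gg N$ and $|A_N|\ll N^{1/h}$, such that every $n\in[N,2N]$ is a sum of $h$ elements of $A_N$.
 \end{lem}
 \begin{proof}
  Choose a prime $q$ with $N/(8h)<q\leq N/(4h)$, and let $B_q := B\cap[\eta q,2q]$. Every residue class modulo $q$ has a representative in $(q,2q]$, and at most $2k$ in $[k\eta q,2kq]$. So, by Lemma \ref{balanced}, the number of $k$-tuples from $B_q$ with sum in any given class is $\asymp q^{k-1}\delta(q)^k$. Summing over the classes gives $|B_q|\asymp q\delta(q)$. It follows that
  \[ f(y) := \frac{q}{|B_q|}\,\#\{b\in B_q ~|~ b\equiv y \ (\mathrm{mod}\ q)\} \]
  has mean $1$ and satisfies \eqref{hypf}, with $C$ independent of $N$.

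  We reserve $k$ summands for passing from a congruence to an equality. Let $\mathcal{J}$ be the set of integers $j$ with $N/2\leq jq\leq 2N$, so that $|\mathcal{J}|\leq 16h$. Independently for each $j\in\mathcal{J}$, choose $(z_{j,1},\ldots,z_{j,k})$ uniformly among the $O(N^{k-1})$ vectors in $[-3N,3N]^k$ with sum $jq$. Put
  \[ Y_i := \{y\in[0,q) ~|~ y+z_{j,i}\in B\cap[\eta N/2,\infty)\text{ for all } j\in\mathcal{J}\}\qquad (1\leq i\leq k). \]
  If $y_1,\ldots,y_k\in[0,q)$ and $j\in\mathcal{J}$, then $jq+y_1+\cdots+y_k\in[N/2,3N]$. By Lemma \ref{balanced}, this number has $\gg N^{k-1}\delta(N)^k$ representations $b_1+\cdots+b_k$ with $b_i\in B\cap[\eta N/2,3N]$, and each gives an admissible vector $(b_i-y_i)_i$. By independence, the probability that $y_i\in Y_i$ for all $i$ is at least $(\log q)^{-O(1)}$. Thus $\E(|Y_1|\cdots|Y_k|)\geq q^k(\log q)^{-O(1)}$. Since $|Y_i|\leq q$, we can fix the $z_{j,i}$ so that $|Y_i|\geq q(\log q)^{-O(1)}$ for every $i$.

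  Apply Theorem \ref{MT3}, with the first $h-k\geq h_0$ sets equal to the support of $f$, and the last $k$ equal to the reductions of $Y_1,\ldots,Y_k$. Lifting to the integers, we obtain sets $A_1,\ldots,A_{h-k}\subseteq B_q$ and $A'_i\subseteq Y_i$ ($1\leq i\leq k$), of size $O(N^{1/h})$, whose sumset meets every class modulo $q$. Define
  \[ A_N := A_1\cup\cdots\cup A_{h-k}\cup\bigcup_{i=1}^{k}\bigcup_{j\in\mathcal{J}}(A'_i+z_{j,i}). \]
  Then $A_N\subseteq B$, $\min A_N\gg N$ and $|A_N|\ll N^{1/h}$. Given $n\in[N,2N]$, take an element $n'\equiv n\pmod q$ of the sumset above. Since $0\leq n'\leq 2hq\leq N/2$, we have $n-n'=jq$ with $j\in\mathcal{J}$. Adding $z_{j,i}$ to the summand from $A'_i$, for each $i$, turns the representation of $n'$ into a representation of $n$ by $h$ elements of $A_N$.
 \end{proof}

 \begin{proof}[Proof of Theorem \ref{MT2}]
  Let $A$ be the union of the sets $A_N$ of Lemma \ref{block}, as $N$ runs through the large powers of $2$. Then $A\subseteq B$ is an asymptotic basis of order $h$. Only the blocks with $N\ll x$ meet $[1,x]$, so $A(x)\ll\sum_{2^j\ll x}2^{j/h}\ll x^{1/h}$.
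 \end{proof}

 \begin{proof}[Proof of Theorem \ref{MT1}]
  By Vinogradov's theorem \cite[Theorem 8.1]{nat96}, every large odd integer $n$ has $\asymp n^2/(\log n)^3$ representations as a sum of three primes. At most three of these use the prime $2$. Hence
  \[ B := \{(p-1)/2 ~|~ p\text{ an odd prime}\} \]
  satisfies \eqref{hyp} with $s=3$ and $\delta(x)=1/\log x$. For $a=1$ and $k=4$, we have $d=2$, $m=6$ and $h_0(1,4)=36$ in \eqref{defh0}. By Theorem \ref{MT2}, the set $B$ contains a thin basis $A'$ of order $h$ for every $h\geq 40$. Take $A := \{2b+1 ~|~ b\in A'\}$.
 \end{proof}

 \begin{proof}[Proof of Corollary \ref{MC}]
  If $n\not\equiv h\pmod 2$ is a sum of $h$ primes from $A$, then one of them is $2$, so $n-2$ is a sum of $h-1$ elements of $A$. This gives $A(x)^{h-1}\gg x$. Conversely, let $A$ be the set given by Theorem \ref{MT1} for $h-1$ summands. For every large $n$, one of $n-2$ and $n-3$ is a sum of $h-1$ elements of $A$. Thus $A\cup\{2,3\}$ is an asymptotic basis of order $h$.
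 \end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{bgt89}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular variation}, Cambridge Univ. Press, 1989.

\bibitem{cas57}
J.~W.~S. Cassels, \emph{\"Uber Basen der nat\"urlichen Zahlenreihe}, Abh. Math. Sem. Univ. Hamburg \textbf{21} (1957), 247--257.

\bibitem{chogol89}
B.~Chor and O.~Goldreich, \emph{On the power of two-point based sampling}, J. Complexity \textbf{5} (1989), 96--106.

\bibitem{erd56}
P.~Erd\H{o}s, \emph{Problems and results in additive number theory}, Colloque sur la Th\'eorie des Nombres (Bruxelles, 1955), 1956, pp.~127--137.

\bibitem{erdnat81}
P.~Erd\H{o}s and M.~B. Nathanson, \emph{Lagrange's theorem and thin subsequences of squares}, Contributions to Probability, Academic Press, New York, 1981, pp.~3--9.

\bibitem{foxsud11}
J.~Fox and B.~Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

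\bibitem{gra07}
A.~Granville, \emph{Refinements of Goldbach's conjecture, and the generalized Riemann hypothesis}, Funct. Approx. Comment. Math. \textbf{37} (2007), 159--173.

\bibitem{nat87}
M.~B. Nathanson, \emph{Thin bases in additive number theory}, Journ\'ees arithm\'etiques de Besan\c{c}on, Ast\'erisque \textbf{147--148} (1987), 315--317.

\bibitem{nat96}
M.~B. Nathanson, \emph{Additive number theory: The classical bases}, Grad. Texts in Math., vol.~164, Springer, 1996.

\bibitem{pss88}
C.~Pomerance, A.~S\'ark\"ozy, and C.~L. Stewart, \emph{On divisors of sums of integers, III}, Pacific J. Math. \textbf{133} (1988), 363--379.

\bibitem{rai37}
D.~Raikov, \emph{\"Uber die Basen der nat\"urlichen Zahlenreihe}, Mat. Sbornik N.S. \textbf{2(44)} (1937), 595--597.

\bibitem{sto37}
A.~St\"ohr, \emph{Eine Basis $h$-ter Ordnung f\"ur die Menge aller nat\"urlichen Zahlen}, Math. Z. \textbf{42} (1937), 739--743.

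\bibitem{taf25}
C.~T\'afula, \emph{Waring and Waring--Goldbach subbases with prescribed representation function}, arXiv:2501.08371.

\bibitem{vu00}
V.~H. Vu, \emph{On a refinement of Waring's problem}, Duke Math. J. \textbf{105} (2000), 107--134.

\bibitem{wir86}
E.~Wirsing, \emph{Thin subbases}, Analysis \textbf{6} (1986), 285--308.

\bibitem{woo03}
T.~D. Wooley, \emph{On Vu's thin basis theorem in Waring's problem}, Duke Math. J. \textbf{120} (2003), 1--34.

\end{thebibliography}
\end{document}
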